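\documentclass{article}

\usepackage{amsmath,enumerate,amsthm,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[UKenglish]{babel}

\newcommand{\module}{\mathop{\rm mod}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Filt}{\mathop{\rm Filt}\nolimits}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

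\def\t{\tau}

\title{A HOOK LENGTH FORMULA FOR THE NUMBER OF $\t$-EXCEPTIONAL SEQUENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the complete $\t$-exceptional sequences of every finite dimensional algebra which has finitely many of them. The answer is a hook length formula: a sum over semibricks in which each term is read off from the cone of stability conditions of the semibrick. We deduce a closed formula for all $\t$-tilting finite algebras with radical square zero. We show that the restricted Fubini numbers are the sharp lower bound for all connected algebras. Finally, we prove that the counting problem is $\#\mathrm{P}$-hard, even for representation-finite algebras.
\end{abstract}

\tableofcontents
\blfootnote{Keywords: $\t$-Exceptional sequence, Hook length formula, Semibrick, Wide subcategory, Stability condition, Restricted Fubini numbers.}

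\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $\FF$, with $n$ simple modules. When $A$ is hereditary, a \textit{complete exceptional sequence} consists of $n$ indecomposable modules without self-extensions, ordered so that no term has a non-zero map to, or extension by, an earlier one. By work of Crawley-Boevey \cite{CB} and Ringel \cite{Rin94}, these sequences form one orbit of the braid group. For a Dynkin quiver with Weyl group $W$ and Coxeter number $h$, there are $n!\,h^n/|W|$ of them; see \cite{Sei} and \cite{ONSFR}.

Over other algebras such sequences may fail to exist. Buan and Marsh \cite{BM} used the reduction theory of Jasso \cite{Jas} to define \textit{$\t$-exceptional sequences}, which always exist and which agree with the classical ones in the hereditary case. The number $N(A)$ of complete $\t$-exceptional sequences is finite precisely when $A$ is $\t$-tilting finite. Msapato \cite{Msa} studied this number for four families of Nakayama algebras, and found that the linear radical square zero algebras $\Gamma_n^2$ give the restricted Fubini numbers. His method needs the $\t$-perpendicular categories to stay within a known list, and he showed that this already fails for other Nakayama algebras. For preprojective algebras of Dynkin type, $N(A)$ counts maximal chains in a shard intersection order, for which Reading \cite{Rea} gave a recursion; see also \cite{Han}. Tensor products of path algebras with commutative local algebras reduce to the hereditary case \cite{Non}. To our knowledge, no formula for general $A$ was available beyond the recursion in the definition.

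Our main result, Theorem \ref{hook}, is such a formula. For every $\t$-tilting finite algebra,
$$N(A)=n!\sum_{\cS}\ \sum_{\varphi_0\subset\varphi_1\subset\dots\subset\varphi_r}\frac{1}{h(\varphi_0)h(\varphi_1)\cdots h(\varphi_{r-1})}.$$
The outer sum runs over the sincere semibricks $\cS$. The inner sum runs over the complete flags of faces of the cone of weights for which $\cS$ is semistable. The \textit{hook length} $h(\varphi)$ is the number of distinct stable modules into which the non-stable members of $\cS$ break up on the face $\varphi$. Neither the Auslander-Reiten translate nor any reduction of the algebra appears. The term of $\cS$ depends only on the submodules of its members, so it can be carried from one algebra to another.

We give three applications. Theorem \ref{radsquare} expresses $N(A)$ through Coxeter numbers and orders of Weyl groups for every $\t$-tilting finite algebra with radical square zero. Theorem \ref{lower} shows that the numbers found by Msapato are extremal: every connected algebra with $n$ simple modules has at least as many complete $\t$-exceptional sequences as $\Gamma_n^2$, and we determine when equality holds. Theorem \ref{hard} shows that computing $N(A)$ is $\#\mathrm{P}$-hard. Our formula is a sum and not a product like $n!\,h^n/|W|$, and this last result indicates that a general product formula should not be expected.

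Several ideas are borrowed. We start from the identification of $\t$-exceptional sequences with chains of wide subcategories \cite{BuH}, \cite{BaH}. We separate the steps of a chain into two kinds; for noncrossing partitions these are the two orders studied by Biane and Josuat-Verg\`es \cite{BJ}. Josuat-Verg\`es \cite{JV} obtained hook formulas from chains of noncrossing partitions by a different decomposition. The description of faces by stable factors is in the spirit of \cite{DW} and \cite{BKT}, and Section \ref{secrad} uses a form of Aoki's sign decomposition \cite{Aok}.

\section{Definitions and Notation}

Throughout, $A=\FF Q/I$, where $Q$ is a finite quiver with vertices $1,\dots,n$ and $I$ is an admissible ideal. We view the objects of $\module A$ as finite dimensional representations of $(Q,I)$, and we consider them up to isomorphism. The simple module at $i$ is $S_i$. For a set $K$ of vertices, $A_K$ is the quotient of $A$ by the idempotents at the vertices outside $K$. We write $R_Q$ for the arrow ideal, and $\Gamma_n^t=\FF Q/R_Q^t$ when $Q$ is the quiver $1\to2\to\dots\to n$.

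\begin{definition}\textbf{$\t$-exceptional sequence} \cite{AIR}, \cite{Jas}, \cite{BM}.
A module $M$ is \textit{$\t$-rigid} if $\Hom(M,\t M)=0$. Its \textit{$\t$-perpendicular category} $J(M)=M^{\perp}\cap{}^{\perp}(\t M)$ is again equivalent to a module category. A sequence $(M_1,\dots,M_n)$ of indecomposable modules is a \textit{complete $\t$-exceptional sequence} if each $M_i$ is $\t$-rigid in $\cW_i$, where $\cW_n=\module A$ and $\cW_{i-1}$ is the $\t$-perpendicular category of $M_i$ in $\cW_i$. The term $M_i$ is \textit{relatively projective} if it is projective in $\cW_i$.
\end{definition}

We write $N(A)$ for the number of these sequences, and $\nu(A)=N(A)/n!$. The zero algebra has $\nu=1$. The algebra $A$ is \textit{$\t$-tilting finite} if it has finitely many indecomposable $\t$-rigid modules. Each of these modules is the last term of a complete sequence, so $N(A)$ is infinite for all other algebras.

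\begin{definition}\textbf{Semibrick.}
A \textit{brick} is a module with endomorphism ring $\FF$. A \textit{semibrick} is a set $\cS$ of bricks with no non-zero maps between distinct members. Its \textit{support} is the set of vertices at which some member is non-zero. It is \textit{sincere} if this set contains every vertex. It is \textit{connected} if it is non-empty and is not the union of two non-empty subsets with disjoint supports.
\end{definition}

A subcategory is \textit{wide} if it is closed under kernels, cokernels and extensions. Let $\Filt\cS$ denote the extension closure of $\cS$. By Ringel \cite{Rin76}, $\cS\mapsto\Filt\cS$ is a bijection from semibricks to wide subcategories, and $\cS$ is the set of simple objects of $\Filt\cS$. We call $|\cS|$ the \textit{rank} of $\Filt\cS$.

\begin{definition}\textbf{Stability} \cite{Kin}.
For $\theta\in\mathbb{R}^n$ and a module $M$, let $\theta(M)=\sum_i\theta_i\dim M_i$. We call $M$ \textit{$\theta$-semistable} if $\theta(M)=0$ and $\theta(X)\leq0$ for every submodule $X$. The $\theta$-semistable modules form a wide subcategory $\cW_\theta$, whose simple objects are called \textit{$\theta$-stable}. The \textit{stability cone} of a finite semibrick $\cS$ is
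$$D(\cS)=\{\theta\in\mathbb{R}^n:\text{every member of $\cS$ is $\theta$-semistable}\}.$$
\end{definition}

A module has only finitely many dimension vectors of submodules, so $D(\cS)$ is a polyhedral cone. A \textit{flag} of a cone is a maximal chain of non-empty faces.

\section{Preliminary Results}

In this section and the next, $A$ is $\t$-tilting finite. We first collect the known results that we need.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite{DIJ} An algebra is $\t$-tilting finite if and only if it has finitely many bricks. In particular, quotients of $A$ are $\t$-tilting finite.
\item \cite{Asa} The members of a semibrick in $\module A$ have linearly independent dimension vectors.
\item \cite{Yur}, \cite{BST} Every wide subcategory of $\module A$ equals $\cW_\theta$ for some $\theta$.
\item \cite[Theorem 6.16]{BuH}, \cite{BaH}; see also \cite[Theorem 4.1.12]{Han}. The map $(M_1,\dots,M_n)\mapsto(\cW_n\supset\dots\supset\cW_0)$ is a bijection from the complete $\t$-exceptional sequences to the chains of wide subcategories in which $\cW_i$ has rank $i$ for all $i$.
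\end{enumerate}
\end{theorem}

Statement (2) holds because every semibrick of $A$ is part of a two-term simple-minded collection, and such a collection gives a basis of the Grothendieck group.

The $\t$-perpendicular category of an indecomposable projective consists of the modules in which its top is not a composition factor. Hence, by (4), $M_i$ is relatively projective if and only if the simple objects of $\cW_{i-1}$ are those of $\cW_i$ with one left out.

\begin{definition}
For semibricks $\cS$ and $\cT$, we write $\cS\ll\cT$ if $\cS\subseteq\Filt\cT$ and every member of $\cT$ is a composition factor, in $\Filt\cT$, of some member of $\cS$.
\end{definition}

Refining composition series shows that $\ll$ is transitive. A semibrick $\cS$ is sincere if and only if $\cS\ll\{S_1,\dots,S_n\}$.

\begin{proposition}\label{faces}
Let $\cS$ be a semibrick, let $B\in\cS$, and let $\varphi$ be a face of $D(\cS)$.
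\begin{enumerate}
\item The composition factors of $B$ in $\cW_\theta$ are the same for all $\theta$ in the relative interior of $\varphi$. We call them the \textit{$\varphi$-factors} of $B$, and we write $\cS_\varphi$ for the set of all $\varphi$-factors of members of $\cS$.
\item If $\varphi\subseteq\psi$ are faces, then the $\varphi$-factors of $B$ are the composition factors, in $\Filt\cS_\varphi$, of its $\psi$-factors. In particular $\cS_\psi\ll\cS_\varphi$.
\item The map $\varphi\mapsto\cS_\varphi$ is a bijection from the faces of $D(\cS)$ to the semibricks $\cT$ with $\cS\ll\cT$. Its inverse is $\cT\mapsto D(\cT)$, and $\dim\varphi=n-|\cS_\varphi|$.
\end{enumerate}
\begin{proof}
For $\theta\in D(\cS)$, call a submodule $X$ of a member of $\cS$ \textit{$\theta$-tight} if $\theta(X)=0$. The $\theta$-tight submodules of $B$ are its subobjects in $\cW_\theta$, so a composition series of $B$ in $\cW_\theta$ is a maximal chain of them. The cone $D(\cS)$ is cut out by the conditions $\theta(B)=0$ and $\theta(X)\leq0$. So, for $\theta$ in the relative interior of $\varphi$,
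\begin{equation}\label{eqface}
\varphi=\{\eta\in D(\cS):\text{every $\theta$-tight submodule is $\eta$-tight}\}.
\end{equation}
Thus the tight submodules depend only on $\varphi$, which proves (1). If $\varphi\subseteq\psi$, then a submodule which is tight for $\psi$ is tight for $\varphi$. A composition series for $\psi$ therefore refines to one for $\varphi$, which proves (2).

Next we show that $\varphi=D(\cS_\varphi)$. Keep $\theta$ in the relative interior of $\varphi$. If $\eta\in\varphi$, then all $\theta$-tight submodules lie in $\cW_\eta$ by (\ref{eqface}), and hence so do the $\varphi$-factors. Conversely, let $\eta\in D(\cS_\varphi)$. Every $\theta$-tight submodule, including each member of $\cS$, lies in $\Filt\cS_\varphi\subseteq\cW_\eta$. So $\eta\in\varphi$ by (\ref{eqface}).

It follows that the map in (3) is injective, and clearly $\cS\ll\cS_\varphi$. Now let $\cS\ll\cT$. By Theorem \ref{known}(3) there is $\theta$ with $\cW_\theta=\Filt\cT$. Then $\theta\in D(\cS)$, and the face containing $\theta$ in its relative interior is mapped to $\cT$. Finally, $D(\cT)$ lies in the subspace on which all members of $\cT$ have value zero. This subspace has dimension $n-|\cT|$ by Theorem \ref{known}(2). The members of $\cT$ are $\theta$-stable, so the inequalities given by their non-zero proper submodules are strict at $\theta$. Hence $D(\cT)$ contains a neighbourhood of $\theta$ in this subspace.
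\end{proof}
\end{proposition}

In particular, if $\cS$ is sincere then $\{0\}$ is a face of $D(\cS)$. Each flag then has the form $\{0\}=\varphi_0\subset\dots\subset\varphi_r=D(\cS)$, with $\dim\varphi_j=j$ and $r=n-|\cS|$.

\begin{lemma}\label{dichotomy}
Let $\cS$ and $\cT$ be semibricks with $\cS\subseteq\Filt\cT$ and $|\cS|=|\cT|-1$. Then exactly one of $\cS\subset\cT$ and $\cS\ll\cT$ holds.
\begin{proof}
Let $\cT'\subseteq\cT$ be the set of composition factors of members of $\cS$, so that $\cS\ll\cT'$. By Proposition \ref{faces}, $D(\cT')$ is a face of $D(\cS)$ of codimension $|\cT'|-|\cS|$. So either $\cT'=\cT$, or this face is the whole cone and $\cT'=\cS$.
\end{proof}
\end{lemma}

\begin{definition}\textbf{Hook length.}\label{defhook}
Let $\varphi$ be a face of $D(\cS)$. A brick $B\in\cS$ is \textit{stable on $\varphi$} if it is its own $\varphi$-factor. It is \textit{free on $\varphi$} if, in addition, it is not a $\varphi$-factor of any other member of $\cS$. The \textit{hook length} $h(\varphi)$ is the number of distinct $\varphi$-factors of those members of $\cS$ which are not stable on $\varphi$. The \textit{weight} of a sincere semibrick is
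$$\omega(\cS)=\sum_{\varphi_0\subset\dots\subset\varphi_r}\frac{1}{h(\varphi_0)\cdots h(\varphi_{r-1})},$$
where the sum runs over the flags of $D(\cS)$. A semibrick with support $K$ is given its weight as a sincere semibrick of $A_K$.
\end{definition}

The weight is defined in terms of the submodules of the members of $\cS$. It is therefore the same over $A$ as over any quotient of $A$ over which $\cS$ is defined. We use this repeatedly.

\begin{lemma}\label{free}
Let $\varphi\subseteq\psi$ be faces of $D(\cS)$.
\begin{enumerate}
\item A brick which is free on $\varphi$ is free on $\psi$. All members of $\cS$ are free on $D(\cS)$.
\item The number of bricks which are free on $\varphi$ is $n-\dim\varphi-h(\varphi)$.
\item If all members of $\cR\subseteq\cS$ are free on $\varphi$, then $\cS_\varphi\setminus\cR$ is the set of $\varphi$-factors of the members of $\cS\setminus\cR$.
\end{enumerate}
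\begin{proof}
Let $B$ be free on $\varphi$. By Proposition \ref{faces}(2), it is stable on $\psi$, and if it were a $\psi$-factor of another member then it would also be a $\varphi$-factor of that member. For the face $\chi=D(\cS)$ we have $\cS_\chi=\cS$. This proves (1). An element of $\cS_\varphi$ is free exactly when it is not a $\varphi$-factor of a non-stable member, and $|\cS_\varphi|=n-\dim\varphi$. This proves (2). Statement (3) is immediate from the definition.
\end{proof}
\end{lemma}

\section{The general case}

Our strategy is to attach a semibrick to each complete $\t$-exceptional sequence, and then to count the sequences with a given semibrick.

\begin{definition}\textbf{Schedule.}
Let $\cS$ be a sincere semibrick. A \textit{state} is a pair $(\varphi,\cR)$, where $\varphi$ is a face of $D(\cS)$ and $\cR\subseteq\cS$ consists of bricks which are free on $\varphi$. A \textit{move} between states either replaces $\varphi$ by a face containing it of dimension one higher, or adds one brick to $\cR$. A \textit{schedule} for $\cS$ is a sequence of moves leading from $(\{0\},\emptyset)$ to $(D(\cS),\cS)$.
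\end{definition}

A schedule has $n-|\cS|$ moves of the first kind and $|\cS|$ of the second.

\begin{theorem}\label{bijection}
The complete $\t$-exceptional sequences in $\module A$ are in bijection with the pairs consisting of a sincere semibrick $\cS$ and a schedule for $\cS$. The sequence corresponding to such a pair has exactly $|\cS|$ relatively projective terms.
\begin{proof}
By Theorem \ref{known}(4), we may work with chains $\cW_n\supset\dots\supset\cW_0$ in which $\cW_i$ has rank $i$. Let $\cT_i$ be the set of simple objects of $\cW_i$. By Lemma \ref{dichotomy}, the step from $\cW_i$ to $\cW_{i-1}$ either removes one brick from $\cT_i$, or satisfies $\cT_{i-1}\ll\cT_i$. The removals correspond to the relatively projective terms. Let $\cR_i$ be the set of bricks removed between $\cW_n$ and $\cW_i$, and put $\cS=\cR_0$.

A brick removed from $\cT_j$ has no non-zero maps to or from the other members of $\cT_j$. So it has none to or from any module in $\cW_{j-1}$, and this includes all bricks removed later. It follows that $\cU_i=\cT_i\sqcup\cR_i$ is a semibrick for each $i$. At a removal we have $\cU_{i-1}=\cU_i$. At any other step we have $\cU_{i-1}\ll\cU_i$ and $|\cU_{i-1}|=|\cU_i|-1$. By transitivity, $\cS=\cU_0\ll\cU_i$ for all $i$. Taking $i=n$ shows that $\cS$ is sincere.

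By Proposition \ref{faces}, $\psi_i=D(\cU_i)$ is a face of $D(\cS)$ with $\cS_{\psi_i}=\cU_i$. The members of $\cR_i$ are stable on $\psi_i$. The other members of $\cS$ lie in $\cW_i$, so their $\psi_i$-factors lie in $\cT_i$. Hence the members of $\cR_i$ are free on $\psi_i$, and the states $(\psi_n,\cR_n),\dots,(\psi_0,\cR_0)$ form a schedule. The chain can be recovered from it, since $\cT_i=\cS_{\psi_i}\setminus\cR_i$.

Conversely, take a sincere semibrick $\cS$ and a schedule with states $(\psi_n,\cR_n),\dots,(\psi_0,\cR_0)$. Put $\cT_i=\cS_{\psi_i}\setminus\cR_i$. This is a semibrick, and it has $n-\dim\psi_i-|\cR_i|=i$ members. A move which adds $B$ to $\cR_i$ removes $B$ from $\cT_i$. For a move which enlarges the face, Lemma \ref{free}(3) shows that $\cT_i$ and $\cT_{i-1}$ are the sets of $\psi_i$-factors and of $\psi_{i-1}$-factors of the same bricks, namely those in $\cS\setminus\cR_i$. Hence $\cT_{i-1}\ll\cT_i$ by Proposition \ref{faces}(2). So the categories $\Filt\cT_i$ form a chain of the required kind. Its sets of removed bricks are the $\cR_i$, and $\cT_i\sqcup\cR_i=\cS_{\psi_i}$. The first construction therefore returns the given schedule.
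\end{proof}
\end{theorem}

\begin{lemma}\label{count}
A sincere semibrick $\cS$ has exactly $n!\,\omega(\cS)$ schedules.
\begin{proof}
Fix a flag $\varphi_0\subset\dots\subset\varphi_r$, and let $j$ denote the move from $\varphi_{j-1}$ to $\varphi_j$. A schedule passing through this flag is a linear order on the $n$-element set $\{1,\dots,r\}\sqcup\cS$ in which $j$ precedes $j+1$, and in which $j$ precedes $B$ whenever $B$ is not free on $\varphi_{j-1}$.

By Lemma \ref{free}(1), these conditions describe a rooted forest. The elements $1,\dots,r$ form a path starting at a root. Each $B$ is a leaf attached to the last $j$ which must precede it, or is isolated if there is no such $j$. The subtree rooted at $j$ consists of $j,\dots,r$ and the bricks which are not free on $\varphi_{j-1}$. By Lemma \ref{free}(2), its size is
$$(r-j+1)+|\cS|-\big(n-(j-1)-h(\varphi_{j-1})\big)=h(\varphi_{j-1}).$$
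The number of linear extensions of a rooted forest on $n$ vertices is $n!$ divided by the product of the sizes of the subtrees rooted at its vertices \cite[Section 5.1.4, Exercise 20]{Knu}. Summing over the flags gives the result.
\end{proof}
\end{lemma}

Together, Theorem \ref{bijection} and Lemma \ref{count} prove our main result.

\begin{theorem}\label{hook}
Let $A$ be a $\t$-tilting finite algebra with $n$ simple modules. Then
$$N(A)=n!\sum_{\cS\text{ sincere}}\omega(\cS).$$
More precisely, the number of complete $\t$-exceptional sequences with $k$ relatively projective terms is the part of this sum given by the semibricks with $k$ members.
\end{theorem}

\begin{corollary}\label{signed}
The number of basic support $\t$-tilting $A$-modules is $\sum_{\cS\text{ sincere}}2^{|\cS|}\omega(\cS)$.
\begin{proof}
A signed $\t$-exceptional sequence is a $\t$-exceptional sequence with a sign on each relatively projective term. By the main theorem of \cite{BM}, the complete signed sequences are in bijection with the basic support $\t$-tilting pairs together with an ordering of their $n$ summands.
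\end{proof}
\end{corollary}

\begin{corollary}\label{quotient}
Let $L$ be an ideal contained in the radical of $A$. Then $N(A/L)\leq N(A)$, with equality if and only if $L$ annihilates every brick of $A$.
\begin{proof}
The sum for $A/L$ is part of the sum for $A$, and all weights are positive. Every brick belongs to a sincere semibrick, obtained by adjoining the simple modules outside its support.
\end{proof}
\end{corollary}

The inequality also follows from Theorem \ref{known}(4); compare the work on lifting $\t$-exceptional sequences in \cite{BHM}. Next we reduce the sum to connected semibricks. Let $\kappa(A)$ be the sum of the weights of the connected sincere semibricks of $A$.

\begin{proposition}\label{partition}
If $\cS'$ and $\cS''$ are semibricks with disjoint supports, then $\omega(\cS'\cup\cS'')=\omega(\cS')\omega(\cS'')$. Consequently $\nu(A'\times A'')=\nu(A')\nu(A'')$, and
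$$N(A)=n!\sum_{\pi}\prod_{K\in\pi}\kappa(A_K),$$
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$.
\begin{proof}
Let the supports have sizes $n'$ and $n''$. We may assume that $n=n'+n''$. The stability cone of the union is the product of the two stability cones, each taken over its own support. A face is a product of faces, and whether a member of $\cS'$ is free depends only on the first factor, and similarly for $\cS''$. So the schedules for the union are the interleavings of a schedule for $\cS'$ with one for $\cS''$. Two schedules have $\binom{n}{n'}$ interleavings, and Lemma \ref{count} gives the first claim. There are no non-zero maps between modules with disjoint supports. Hence a sincere semibrick is the same thing as a partition $\pi$ together with a connected sincere semibrick of $A_K$ for each $K\in\pi$.
\end{proof}
\end{proposition}

For a connected Dynkin diagram $\Delta$ of type $A$, $D$ or $E$ with $m$ vertices, the path algebra of any orientation has
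\begin{equation}\label{eqdynkin}
\nu(\Delta)=h_\Delta^{\,m}/|W_\Delta|
\end{equation}
by \cite{Sei} and \cite{ONSFR}. Proposition \ref{partition} determines $\kappa$ recursively from $\nu$, so $\kappa(\Delta)$ is also independent of the orientation. We write $\mathbb{A}_m$ for the diagram of type $A$. Since $\nu(\mathbb{A}_m)=(m+1)^{m-1}/m!$, we get
$$\kappa(\mathbb{A}_1)=1,\qquad\kappa(\mathbb{A}_2)=\tfrac12,\qquad\kappa(\mathbb{A}_3)=\tfrac23.$$

\begin{example}
Let $A$ be the commutative square, with arrows $1\to2\to4$ and $1\to3\to4$, and let $P$ be the projective module at $1$. There are four connected sincere semibricks.
\begin{center}
\begin{tabular}{l|l|c|c|c}
$\cS$ & $D(\cS)$ & flags & hook lengths & $\omega(\cS)$\\ \hline
$\{P\}$ & cone over a quadrilateral & $8$ & $4,3,2$ & $1/3$\\
$\{P,S_2\}$ and $\{P,S_3\}$ & two-dimensional cone & $2$ & $4,3$ & $1/6$\\
$\{P,S_2,S_3\}$ & ray & $1$ & $4$ & $1/4$
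\end{tabular}
\end{center}
So $\kappa(A)=11/12$. The other sets $K$ with $\kappa(A_K)\neq0$ are the four vertices, the four arrows, and $\{1,2,3\}$ and $\{2,3,4\}$, which have type $\mathbb{A}_3$. Hence
$$N(A)=24\left(1+4\cdot\tfrac12+2\cdot\tfrac14+2\cdot\tfrac23+\tfrac{11}{12}\right)=138.$$
\end{example}

\begin{example}
Let $Q$ be any orientation of $\mathbb{A}_n$, with vertices numbered along the path, and let $I$ be any admissible ideal. The bricks are the interval modules which contain no path from $I$.

We claim that the support of a connected semibrick $\cS$ contains no such path. Suppose that it contains one, say $i\to i+1\to\dots\to j$. By connectedness, each arrow of this path lies in a member of $\cS$. Among the members containing $i\to i+1$, let $B$ have the largest right endpoint $c$. Then $c<j$. Let $C\in\cS$ contain $c\to c+1$. Its left endpoint $b$ satisfies $i<b\leq c$. The interval module $[b,c]$ is then a quotient of $C$ and a submodule of $B$, a contradiction.

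So $\nu(A)$ is the sum of $\prod\kappa(\mathbb{A}_{|K|})$ over the partitions into intervals $K$ containing no relation. The tree function $T=xe^{T}$ satisfies $e^{T}=\sum_{m\geq0}(m+1)^{m-1}x^m/m!$ and $1-e^{-T}=\sum_{m\geq1}(m-1)^{m-1}x^m/m!$. The case $I=0$ therefore gives $\kappa(\mathbb{A}_m)=(m-1)^{m-1}/m!$. For instance, for $n\geq3$,
$$N(\Gamma_n^{n-1})=(n+1)^{n-1}-(n-1)^{n-1}.$$
This differs from the recurrence in the preprint version of \cite{Msa}. For $n=4$, the category $J(S_3)$ is taken there to be hereditary, whereas it is equivalent to $\module\Gamma_3^2$.
\end{example}

\section{The radical square zero case}\label{secrad}

Call a vertex $i$ a \textit{node} of $A=\FF Q/I$ if every path of two arrows with middle vertex $i$ lies in $I$. An arrow is \textit{active} on a semibrick if it acts by a non-zero map on some member.

\begin{lemma}\label{node}
Let $i$ be a node and $\cS$ a semibrick. Then an arrow ending at $i$ and an arrow starting at $i$ cannot both be active on $\cS$.
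\begin{proof}
Suppose that an arrow into $i$ is non-zero on $B\in\cS$, and that an arrow out of $i$ is non-zero on $C\in\cS$. In any module, the images of the arrows into $i$ are killed by the arrows out of $i$. Hence $S_i$ is a proper submodule of $B$ and a quotient of $C$. The composite $C\to S_i\to B$ is non-zero and not invertible. This is impossible, whether or not $B=C$.
\end{proof}
\end{lemma}

\begin{proposition}\label{deletion}
Let $i$ be a node of a $\t$-tilting finite algebra $A$. Let $A^+$ and $A^-$ be the quotients of $A$ by the arrows ending at $i$ and by the arrows starting at $i$, respectively. Then
$$\nu(A)=\nu(A^+)+\nu(A^-)-\nu(A/\langle e_i\rangle).$$
\begin{proof}
By Lemma \ref{node}, every sincere semibrick of $A$ is defined over $A^+$ or over $A^-$. Those defined over both are the sincere semibricks of $\FF\times A/\langle e_i\rangle$. Now apply Theorem \ref{hook} and Proposition \ref{partition}.
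\end{proof}
\end{proposition}

From now on let $A=\FF Q/R_Q^2$, so that every vertex is a node. For disjoint sets of vertices $U$ and $V$, let $Q(U,V)$ be the quiver with vertex set $U\cup V$ and all arrows of $Q$ going from $U$ to $V$. Its path algebra is a quotient of $A$. Adachi \cite{Ada} showed that $A$ is $\t$-tilting finite if and only if every connected component of every $Q(U,V)$ is a Dynkin quiver.

\begin{theorem}\label{radsquare}
Let $A=\FF Q/R_Q^2$ be $\t$-tilting finite. Then
$$N(A)=n!\sum_{U\cap V=\emptyset}(-1)^{n-|U|-|V|}\prod_{\Delta}\frac{h_\Delta^{\,|\Delta|}}{|W_\Delta|},$$
where $\Delta$ runs over the connected components of $Q(U,V)$, and $|\Delta|$ is the number of vertices of $\Delta$.
\begin{proof}
Apply Proposition \ref{deletion} at each vertex in turn. Each vertex is made a source, made a sink, or deleted with a factor $-1$. If $U$ and $V$ record the first two choices, then the resulting algebra is $\FF Q(U,V)$. Now use (\ref{eqdynkin}) and the multiplicativity of $\nu$.
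\end{proof}
\end{theorem}

We will also need a version without signs. A \textit{tile} of $Q$ is either a single vertex, or a connected quiver $Q(U,V)$ with at least two vertices. A \textit{tiling} is a set of tiles whose vertex sets partition the vertices of $Q$.

\begin{theorem}\label{tiling}
Let $A=\FF Q/R_Q^2$ be $\t$-tilting finite. Then $\nu(A)$ is the sum, over all tilings of $Q$, of the product of the numbers $\kappa(\Delta)$ over the tiles $\Delta$.
\begin{proof}
Let $\cS$ be a connected semibrick whose support $K$ has at least two vertices. Each vertex of $K$ lies in the support of a non-simple member, so it meets an active arrow. By Lemma \ref{node}, there is exactly one decomposition $K=U\sqcup V$ such that all active arrows go from $U$ to $V$. The quiver $Q(U,V)$ is connected, because $\cS$ is. Hence $\kappa(A_K)$ is the sum of $\kappa(\Delta)$ over the tiles $\Delta$ with vertex set $K$, and Proposition \ref{partition} applies.
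\end{proof}
\end{theorem}

\begin{example}\label{fubini}
The tiles of a linearly oriented path or an oriented cycle are its vertices and arrows. So the numbers $g_n=\nu(\Gamma_n^2)$ satisfy
$$g_n=g_{n-1}+\tfrac12g_{n-2},\qquad g_0=1,\quad g_{-1}=0.$$
Thus $G_n=n!\,g_n$ is the sequence $1,1,3,12,66,450,\dots$ of restricted Fubini numbers found in \cite{Msa}. For the oriented cycle on four vertices we get $24(1+\frac42+\frac24)=84$, again as in \cite{Msa}.
\end{example}

\section{The extremal case}

In this section we show that $\Gamma_n^2$ has the fewest complete $\t$-exceptional sequences among connected algebras. We need one estimate for $\kappa$ and one inequality for trees.

\begin{lemma}\label{twothirds}
If $\Delta$ is a connected Dynkin diagram of type $A$, $D$ or $E$ with $m\geq3$ vertices, then $\kappa(\Delta)\geq\frac23$.
\begin{proof}
We use induction on $m$, the case $m=3$ being known. Let $m\geq4$, and orient $\Delta$ so that every vertex is a source or a sink. By Theorem \ref{bijection} and Lemma \ref{count}, $m!\,\kappa(\Delta)$ counts the chains $\cW_m\supset\dots\supset\cW_0$ whose semibrick of removed bricks is connected. We exhibit such chains for $m$ different choices of $\cW_{m-1}$. None of these first steps is a removal.

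For an arrow $e$, take the module of length two on $e$ together with the simple modules at the other $m-2$ vertices. They form a sincere semibrick. Its extension closure is the module category of the Dynkin quiver $\Delta/e$ obtained by contracting $e$. A semibrick which is connected and sincere in this category is connected over $\Delta$. By induction, each of the $m-1$ arrows contributes at least $\frac23(m-1)!$ chains.

The $m-1$ indecomposable modules of length two also form a semibrick, and it is connected. Taking its extension closure as $\cW_{m-1}$ and removing its members in any order gives $(m-1)!$ further chains. Hence $m\,\kappa(\Delta)\geq\frac23(m-1)+1>\frac23m$.
\end{proof}
\end{lemma}

Let $T$ be an oriented tree. Its tiles are the subtrees in which every vertex is a source or a sink. Give a tile with $m$ vertices the weight $u_m$, where $u_1=1$, $u_2=\frac12$ and $u_m=\frac23$ for $m\geq3$. The weight of a tiling is the product of the weights of its tiles. Let $Z(T)$ be the total weight of all tilings, and use the same notation for forests.

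\begin{lemma}\label{trees}
If $T$ is an oriented tree with $n$ vertices, then $Z(T)\geq g_n$, with equality only if $T$ is a linearly oriented path.
\begin{proof}
If $T$ is a path, then the tilings by vertices and arrows have total weight $g_n$, and there are further tilings unless the orientation is linear. Otherwise we construct a tree with $n$ vertices, fewer leaves and a strictly smaller value of $Z$. The lemma then follows by induction on the number of leaves.

Root $T$ at a leaf, and let $c$ be a vertex of degree at least three which is as far as possible from the root. All branches at $c$, except the one towards the root, are paths attached to $c$ at one end. We call them \textit{legs}. Reorient each leg linearly, keeping the direction of its arrow at $c$. This creates no new tiles, so it does not increase $Z$.

Choose two legs, with $a$ and $b$ vertices, and let $T_0$ be the tree obtained by deleting them. Let $T_+$ and $T_-$ be obtained from $T_0$ by attaching at $c$ a single linear leg with $a+b$ vertices, pointing away from $c$ and towards $c$, respectively. Both trees have fewer leaves than $T$.

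Put $Y=Z(T_0\setminus c)$. Let $X_+$ and $X_-$ be the total weights of the tilings of $T_0$ in which $c$ is a source, respectively a sink, of a tile with $m\geq2$ vertices. Let $X_\pm'$ and $X_\pm''$ be the same sums with the weight $u_m$ of that tile replaced by $u_{m+1}$ and by $u_{m+2}$. Then $X_\pm'\geq X_\pm$. Also $X_+'+X_-'>X_++X_-$, because $c$ has a neighbour in $T_0$ and $u_3>u_2$.

Put $p=g_{a-1}g_b$, $q=g_ag_{b-1}$ and $s=g_{a-1}g_{b-1}$. Cutting a linear path at one arrow, and using the recurrence for $g$, gives
$$g_{a+b}=g_ag_b+\tfrac{s}{2},\qquad g_{a+b-1}=p+q-s.$$
Moreover $p,q\geq s>0$. Sorting the tilings by whether they use the first arrow of the new leg, we find
$$Z(T_\pm)=g_{a+b}(Y+X_++X_-)+g_{a+b-1}\left(\tfrac{Y}{2}+X_\pm'\right).$$

Suppose first that the two legs can be chosen with opposite directions, the first pointing away from $c$. Then
$$Z(T)=g_ag_b(Y+X_++X_-)+p\left(\tfrac{Y}{2}+X_+'\right)+q\left(\tfrac{Y}{2}+X_-'\right).$$
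The positive numbers $\lambda_+=(p-\frac{s}{2})/g_{a+b-1}$ and $\lambda_-=(q-\frac{s}{2})/g_{a+b-1}$ have sum $1$, and
$$Z(T)-\lambda_+Z(T_+)-\lambda_-Z(T_-)=\tfrac{s}{2}\left(X_+'+X_-'-X_+-X_-\right)>0.$$
So one of $Z(T_+)$ and $Z(T_-)$ is smaller than $Z(T)$.

Otherwise all legs at $c$ have the same direction. Reversing all arrows does not change $Z$, so we may assume that they point away from $c$. Then
$$Z(T)=g_ag_b(Y+X_++X_-)+(p+q)\left(\tfrac{Y}{2}+X_+'\right)+s\left(\tfrac23Y+X_+''\right),$$
and hence
$$Z(T)-Z(T_+)=s\left(\tfrac23Y+X_+'+X_+''-\tfrac12X_+-\tfrac12X_-\right)\geq s\left(\tfrac23Y-\tfrac12X_-\right).$$
Now at most one arrow ends at $c$. Deleting $c$ from its tile therefore maps the tilings counted by $X_-$ injectively to tilings of $T_0\setminus c$. The weight is divided by a ratio $u_{m+1}/u_m\leq\frac43$. The tiling by single vertices is either not in the image, or arises with the ratio $\frac12$. Thus $X_-<\frac43Y$, and $Z(T)>Z(T_+)$.
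\end{proof}
\end{lemma}

\begin{theorem}\label{lower}
Let $A$ be any connected finite dimensional algebra with $n$ simple modules. Then $N(A)\geq G_n$, the $n$-th restricted Fubini number. Equality holds if and only if there is a surjection $A\to\Gamma_n^2$ whose kernel annihilates every brick of $A$.
\begin{proof}
We may assume that $A$ is $\t$-tilting finite. Let $T$ be a spanning tree of the quiver of $A$. Then $A'=\FF T/R_T^2$ is a quotient of $A$ by an ideal contained in the radical. By Corollary \ref{quotient}, then Theorem \ref{tiling} with Lemma \ref{twothirds}, and then Lemma \ref{trees},
$$\nu(A)\geq\nu(A')\geq Z(T)\geq g_n.$$
If $\nu(A)=g_n$, then $T$ is a linearly oriented path, so $A'\cong\Gamma_n^2$. By Corollary \ref{quotient}, the kernel of $A\to A'$ annihilates every brick. The converse follows from the same corollary.
\end{proof}
\end{theorem}

\section{Justification}

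We now explain why Theorem \ref{hook} takes the form of a sum. Unless every counting problem in $\#\mathrm{P}$ can be solved in polynomial time, no formula for $N(A)$ can be evaluated in polynomial time. This rules out, for example, a product or determinant of polynomially many easily computed terms. The proof uses the method of polynomial interpolation \cite{Val}, together with the theorem of Xia, Zhang and Zhao \cite{XZZ} that counting the vertex covers, or equivalently the independent sets, of a $3$-regular bipartite graph is $\#\mathrm{P}$-complete.

\begin{theorem}\label{hard}
Computing $N(\FF Q/R_Q^2)$ from $Q$ is $\#\mathrm{P}$-hard under polynomial time Turing reductions. This remains true for the representation-finite algebras of this form whose indecomposable modules all have length at most three.
\begin{proof}
Let $G$ be a $3$-regular bipartite graph with parts $X$ and $Y$, each of size $m$. By K\"onig's theorem we can find, in polynomial time, a colouring of the edges by $1,2,3$ in which every vertex meets each colour once.

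\textit{Step 1: the algebras.} Fix positive integers $k_{ij}$ for $1\leq i,j\leq3$. Replace each edge $xy$ of colour $i$, where $x\in X$ and $y\in Y$, by a path with four new vertices:
$$x\to s_1\to s_2\to s_3\to t\to y\quad(i=1,2),\qquad y\to s_1\to s_2\to s_3\to t\to x\quad(i=3).$$
At each $s_j$ attach a linear leg with $k_{ij}$ vertices, pointing away from $s_j$. Call the resulting quiver $Q$, and let $A=\FF Q/R_Q^2$.

Two arrows share a source only at the vertices $x$ and $s_j$, and they share a target only at the vertices $y$. No arrow belongs to two such pairs. So the components of the separated quiver have type $\mathbb{A}_1$, $\mathbb{A}_2$ or $\mathbb{A}_3$. Hence $A$ is representation-finite, and its indecomposable modules have length at most three.

A tiling of $Q$ amounts to a set of \textit{used} arrows such that no vertex has both a used incoming arrow and a used outgoing arrow. Its weight in Theorem \ref{tiling} is a product of factors at the vertices. A vertex with $0$, $1$ or $2$ used outgoing arrows has the factor $1$, $\frac12$ or $\frac23$. A vertex $y$ with two used incoming arrows has the factor $\frac83$, since $\frac12\cdot\frac12\cdot\frac83=\frac23$.

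Label used arrows by $1$ and unused arrows by $0$. Put
$$K(r)=\begin{pmatrix}1+\frac{r}{2}&\frac12+\frac{2r}{3}\\[2pt]1&0\end{pmatrix},\qquad r_k=\frac{g_{k-1}}{g_k}.$$
The rows are indexed by the label of the incoming arrow along a path, and the columns by the label of the outgoing arrow. The factor at $t$ is $K(0)$. A leg with $k$ vertices contributes $g_k$ if its first arrow is unused, and $g_{k-1}$ if it is used. So the factor at $s_j$, summed over its leg, is $g_kK(r_k)$ with $k=k_{ij}$.

Index the factors at $x$ and at $y$ by the labels on the arrows of colours $1,2,3$, and write vectors in the basis indexed by $0,1$. These factors are the tensors
\begin{align*}
f_X&=\tfrac23\,(\tfrac34,1)\otimes(\tfrac34,1)\otimes(1,0)+(1,0)\otimes(1,0)\otimes(\tfrac58,1),\\
f_Y&=\tfrac83\,(\tfrac38,1)\otimes(\tfrac38,1)\otimes(1,0)+(1,0)\otimes(1,0)\otimes(\tfrac58,\tfrac12),
\end{align*}
as one checks on the eight entries of each.

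For $2\times2$ matrices $M_1,M_2,M_3$, define $F(M_1,M_2,M_3)$ as follows. Label both ends of every edge of $G$ by $0$ or $1$. Multiply the corresponding entries of $f_X$ at all $x$, of $f_Y$ at all $y$, and of $M_i$ at all edges of colour $i$, read in the direction of the path. Then sum over all labellings. The polynomial $F$ is homogeneous of degree $m$ in each $M_i$. We have shown that
\begin{equation}\label{eqholant}
\nu(A)=F(M_1,M_2,M_3)\prod_{i,j}g_{k_{ij}}^{\,m},\qquad\text{where }M_i=K(r_{k_{i1}})K(r_{k_{i2}})K(r_{k_{i3}})K(0).
\end{equation}

\textit{Step 2: the numbers $N(A)$ determine $F$.} Consider the map
$$\Phi(\lambda,\rho_1,\rho_2,\rho_3)=\lambda K(\rho_1)K(\rho_2)K(\rho_3)K(0)$$
from $\mathbb{R}^4$ to the $2\times2$ matrices. Its four partial derivatives at $(1,0,0,0)$, multiplied on the right by $K(0)^{-4}$, are
$$\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\frac16\begin{pmatrix}8&-5\\0&0\end{pmatrix},\qquad\frac16\begin{pmatrix}-10&18\\-10&18\end{pmatrix},\qquad\frac16\begin{pmatrix}54&-69\\36&-46\end{pmatrix}.$$
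They are linearly independent, so the image of $\Phi$ contains a non-empty open set.

The numbers $r_k$ are pairwise distinct. Indeed, $r_{k+1}=1/(1+r_k/2)$ is an injective function of $r_k$, while $r_0=0$ and $r_k>0$ for $k\geq1$.

Let the nine integers $k_{ij}$ range over $1,\dots,m+1$. We claim that a polynomial $H$ which is homogeneous of degree $m$ in each $M_i$, and which vanishes at all the resulting triples in (\ref{eqholant}), is zero. Substitute $M_i=\Phi(1,\rho_{i1},\rho_{i2},\rho_{i3})$ in $H$. The result has degree at most $m$ in each $\rho_{ij}$ and vanishes on a grid with $m+1$ points in each direction, so it is zero. By homogeneity, $H$ vanishes on the image of $\Phi\times\Phi\times\Phi$. This image contains an open set, and the claim follows.

Thus the $\binom{m+3}{3}^3$ coefficients of $F$ are the unique solution of the $(m+1)^9$ linear equations (\ref{eqholant}). The quivers and the coefficients of these equations have size polynomial in $m$. So $F$ can be computed in polynomial time from the numbers $N(A)$.

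\textit{Step 3: $F$ counts independent sets.} Each of $f_X$ and $f_Y$ is a sum of two pure tensors whose factors are linearly independent in each of the three positions. So we can write
$$f_X(a_1,a_2,a_3)=\sum_{\sigma\in\{0,1\}}\prod_{i=1}^3P_i(\sigma,a_i),\qquad f_Y(a_1,a_2,a_3)=\sum_{\sigma\in\{0,1\}}\prod_{i=1}^3P_i'(\sigma,a_i),$$
with invertible rational matrices $P_i$ and $P_i'$. Summing over the labels first gives
$$F(M_1,M_2,M_3)=\sum_{\sigma\colon X\cup Y\to\{0,1\}}\ \prod_{xy}C_{i}(\sigma(x),\sigma(y)).$$
Here the product runs over the edges of $G$, and $i$ is the colour of $xy$. The matrices are $C_i=P_iM_i(P_i')^{\top}$ for $i=1,2$, and $C_3=P_3M_3^{\top}(P_3')^{\top}$. Choose the $M_i$ so that every $C_i$ equals $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The value of $F$ is then the number of independent sets of $G$. This completes the reduction.
\end{proof}
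\end{theorem}

\begin{thebibliography}{ONSFR13}

\bibitem[Ada16]{Ada} T. Adachi. Characterizing $\t$-tilting finite algebras with radical square zero. \textit{Proc. Amer. Math. Soc.} 144, 2016.

\bibitem[AIR14]{AIR} T. Adachi, O. Iyama and I. Reiten. $\t$-tilting theory. \textit{Compos. Math.} 150, 2014.

\bibitem[Aok22]{Aok} T. Aoki. Classifying torsion classes for algebras with radical square zero via sign decomposition. \textit{J. Algebra} 610, 2022.

\bibitem[Asa20]{Asa} S. Asai. Semibricks. \textit{Int. Math. Res. Not.}, 2020.

\bibitem[BaH22]{BaH} E. Barnard and E. J. Hanson. Exceptional sequences in semidistributive lattices and the poset topology of wide subcategories. arXiv:2209.11734.

\bibitem[BKT14]{BKT} P. Baumann, J. Kamnitzer and P. Tingley. Affine Mirkovi\'c-Vilonen polytopes. \textit{Publ. Math. IH\'ES} 120, 2014.

\bibitem[BJV19]{BJ} P. Biane and M. Josuat-Verg\`es. Noncrossing partitions, Bruhat order and the cluster complex. \textit{Ann. Inst. Fourier} 69, 2019.

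\bibitem[BST19]{BST} T. Br\"ustle, D. Smith and H. Treffinger. Wall and chamber structure for finite-dimensional algebras. \textit{Adv. Math.} 354, 2019.

\bibitem[BuH23]{BuH} A. B. Buan and E. J. Hanson. $\t$-perpendicular wide subcategories. \textit{Nagoya Math. J.} 252, 2023.

\bibitem[BHM26]{BHM} A. B. Buan, E. J. Hanson and B. R. Marsh. Lifting $\t$-exceptional sequences. arXiv:2610.34398.

\bibitem[BM21]{BM} A. B. Buan and B. R. Marsh. $\t$-exceptional sequences. \textit{J. Algebra} 585, 2021.

\bibitem[CB93]{CB} W. Crawley-Boevey. Exceptional sequences of representations of quivers. In \textit{Representations of algebras (Ottawa, 1992)}, CMS Conf. Proc. 14, 1993.

\bibitem[DIJ19]{DIJ} L. Demonet, O. Iyama and G. Jasso. $\t$-tilting finite algebras, bricks, and $g$-vectors. \textit{Int. Math. Res. Not.}, 2019.

\bibitem[DW11]{DW} H. Derksen and J. Weyman. The combinatorics of quiver representations. \textit{Ann. Inst. Fourier} 61, 2011.

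\bibitem[Han23]{Han} E. J. Hanson. $\t$-exceptional sequences and the shard intersection order in type A. arXiv:2303.11517.

\bibitem[Jas15]{Jas} G. Jasso. Reduction of $\t$-tilting modules and torsion pairs. \textit{Int. Math. Res. Not.}, 2015.

\bibitem[JV15]{JV} M. Josuat-Verg\`es. Refined enumeration of noncrossing chains and hook formulas. \textit{Ann. Comb.} 19, 2015.

\bibitem[Kin94]{Kin} A. D. King. Moduli of representations of finite dimensional algebras. \textit{Quart. J. Math.} 45, 1994.

\bibitem[Knu98]{Knu} D. E. Knuth. \textit{The Art of Computer Programming, Volume 3}. Second edition, Addison-Wesley, 1998.

\bibitem[Msa22]{Msa} D. Msapato. Counting the number of $\t$-exceptional sequences over Nakayama algebras. \textit{Algebr. Represent. Theory} 25, 2022. Preprint arXiv:2002.12194.

\bibitem[Non25]{Non} I. Nonis. $\t$-exceptional sequences for representations of quivers over local algebras. arXiv:2502.15417.

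\bibitem[ONSFR13]{ONSFR} M. A. A. Obaid, S. K. Nauman, W. S. M. Al-Shammakh, W. M. Fakieh and C. M. Ringel. The number of complete exceptional sequences for a Dynkin algebra. \textit{Colloq. Math.} 133, 2013.

\bibitem[Rea11]{Rea} N. Reading. Noncrossing partitions and the shard intersection order. \textit{J. Algebraic Combin.} 33, 2011.

\bibitem[Rin76]{Rin76} C. M. Ringel. Representations of $K$-species and bimodules. \textit{J. Algebra} 41, 1976.

\bibitem[Rin94]{Rin94} C. M. Ringel. The braid group action on the set of exceptional sequences of a hereditary Artin algebra. \textit{Contemp. Math.} 171, 1994.

\bibitem[Sei01]{Sei} U. Seidel. Exceptional sequences for quivers of Dynkin type. \textit{Comm. Algebra} 29, 2001.

\bibitem[Val79]{Val} L. G. Valiant. The complexity of enumeration and reliability problems. \textit{SIAM J. Comput.} 8, 1979.

\bibitem[XZZ07]{XZZ} M. Xia, P. Zhang and W. Zhao. Computational complexity of counting problems on 3-regular planar graphs. \textit{Theoret. Comput. Sci.} 384, 2007.

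\bibitem[Yur18]{Yur} T. Yurikusa. Wide subcategories are semistable. \textit{Doc. Math.} 23, 2018.

\end{thebibliography}
\end{document}
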